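# Exact energy diffusion of the kicked quantum harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy absorbed by the kicked quantum harmonic oscillator in the high-temperature limit, with no approximation to the dynamics. We prove that it grows linearly with the number $n$ of kicks for every irrational frequency ratio, every kick strength $K\neq0$ and every Planck constant. For all but countably many ratios, the golden mean included, it equals $K^2n/4$ exactly. For rational ratios with denominator at least three, it is unbounded at every kick strength, outside an explicit countable set of Planck constants.

## I. Introduction

Periodically kicked systems are the standard testing ground for the quantum suppression of diffusion. In the kicked rotator, interference typically stops the growth of the energy [1]. Much less is established for the kicked harmonic oscillator (KHO),

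$$
H=H_0+K\cos(q+\varphi)\sum_n\delta(t-nT),\qquad H_0=\tfrac12(p^2+q^2),\qquad T=2\pi\sigma .
$$

Here $[q,p]=i\hbar$ and $\sigma$ is the frequency ratio. The phase $\varphi$ interpolates between even and odd potentials.

Hu, Li, Liu and Zhou [2] studied this model in the squeezed state approximation. They reported localization, linear diffusion or quadratic diffusion, depending on $\sigma$ and on the parity of the potential. Their evidence consists of simulations and heuristic estimates, mostly at large $K$.

For the exact dynamics, analytical work has concentrated on rational $\sigma$ with denominator $1,2,3,4$ or $6$. There the translation symmetry of phase space leads to extended states and resonances [3–6]. For the quasicrystal ratio $1/5$, simulations show a passage from suppression to diffusion as $K$ grows [7]. For irrational ratios a tight-binding argument predicts localization [8], while simulations show suppression at small $K$ and diffusion at large $K$ [4,9]. We know of no proof of a diffusion law at any irrational ratio.

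In this paper we treat the exact dynamics at both irrational and rational ratios. Let $\Delta E_{\mathcal E}(n)$ be the energy absorbed during $n$ kicks by the thermal state of mean energy $\mathcal E$. We show that

$$
E(n)=\lim_{\mathcal E\to\infty}\Delta E_{\mathcal E}(n)
$$

exists, and we prove the following for all $K\ne0$, $\hbar>0$ and $\varphi$.

(1) *Linear diffusion.* For every irrational $\sigma$ there are constants $c,C>0$, depending on the parameters, such that
$$cn\le E(n)\le Cn\qquad(n\ge1).$$
If $2\cos2\pi\sigma$ is not an algebraic integer, then $E(n)=K^2n/4$ for all $n$.

(2) *No saturation at rational ratios.* Let $\sigma$ have denominator $s\ge3$. Suppose that $\hbar\sin(2\pi\sigma)/2\pi$ is irrational, or has an even denominator in lowest terms. Then $N^{-1}\sum_{n\le N}E(n)\to\infty$.

(3) *Escape of every state in the crystal cases.* If in addition $s=3,4$ or $6$, the Floquet operator has no eigenvalues. The time-averaged energy of every initial state then diverges.

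Section II derives a formula for $E(n)$. Section III proves (1), and Sec. IV proves (2) and (3). We compare with earlier work in Sec. V and conclude in Sec. VI. Two technical statements are proved in the appendices.

## II. High-temperature limit

We expand in displacement operators, as in Ref. [6]. Put
$$\zeta=e^{iT},\qquad \kappa=K/\hbar,\qquad A=q+ip,\qquad u(z)=e^{i(q\,\mathrm{Re}z+p\,\mathrm{Im}z)},$$
and write $\delta X=[A,X]$. Then

$$
u(z')u(z)=e^{-i\hbar\,\mathrm{Im}(\bar z'z)/2}u(z'+z),\qquad \delta u(z)=i\hbar z\,u(z).
$$

The free evolution $U_0=e^{-iTH_0/\hbar}$ satisfies $U_0^{-1}u(z)U_0=u(\zeta z)$. The Floquet operator is $U=U_0V_0$, and $U^n=U_0^nW_n$, where

$$
W_n=V_{n-1}\cdots V_0,\qquad V_j=e^{-i\kappa\cos(x_j+\varphi)}=\sum_m(-i)^mJ_m(\kappa)e^{im\varphi}u(m\zeta^j)
\tag{1}
$$

and $x_j=q\cos jT+p\sin jT$.

These operators are absolutely convergent sums $X=\sum X(z)u(z)$ over the group $\Gamma=\mathbb Z[\zeta,\zeta^{-1}]$. In the thermal state,

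$$
\langle u(k)\rangle=e^{-\mathcal E|k|^2/2},\qquad 
\langle A^\dagger u(k)\rangle=i(\mathcal E-\hbar/2)\,\bar k\,e^{-\mathcal E|k|^2/2}.
$$

Hence $\langle X\rangle\to\tau(X):=X(0)$ as $\mathcal E\to\infty$. The state $\tau$ is a trace, and $\|X\|_2^2:=\tau(X^\dagger X)=\sum|X(z)|^2$.

Each kick changes $p$ by $KF$, where $F=\sin(q+\varphi)$. Therefore $W_n^\dagger AW_n=A+S_n$, with

$$
S_n=W_n^\dagger\,\delta W_n=iK\sum_{j<n}\zeta^jF_j,\qquad F_j=U^{-j}FU^j=W_j^\dagger\sin(x_j+\varphi)W_j .
$$

Since $H_0=(A^\dagger A+\hbar)/2$, we have
$$\Delta E_{\mathcal E}(n)=\tfrac12\langle S_n^\dagger S_n\rangle+\mathrm{Re}\langle A^\dagger S_n\rangle .$$

The second term carries a factor $\mathcal E$ and needs care. Write $c_z=W_n(z)$, $k=z-z'$ and $t=\hbar\,\mathrm{Im}(\bar z'z)$. Symmetrizing in $z$ and $z'$ gives

$$
\mathrm{Re}\langle A^\dagger S_n\rangle=-\tfrac12(\mathcal E-\hbar/2)\sum_{z,z'}\bar c_{z'}c_z\,e^{it/2}e^{-\mathcal E|k|^2/2}\,(\hbar|k|^2-2it).
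$$

The same sum with its last factor replaced by $1-e^{-it}$ is $\langle W_n^\dagger W_n-W_nW_n^\dagger\rangle=0$. In the last factor we may thus replace $it$ by $it-1+e^{-it}$, whose modulus is at most $t^2/2\le\hbar^2|z'|^2|k|^2/2$. Dominated convergence now gives

$$
E(n)=\tfrac12\|\delta W_n\|_2^2=\frac{K^2}{2}\Big\|\sum_{j<n}\zeta^jF_j\Big\|_2^2 ,
\tag{2}
$$

with the error bound

$$
|\Delta E_{\mathcal E}(n)-E(n)|\le C_\hbar\sum_{z\ne z'}|c_zc_{z'}|\,(1+|z|^2+|z'|^2)\,e^{-\mathcal E|z-z'|^2/4}.
\tag{3}
$$

## III. Linear diffusion at irrational ratios

### A. The exact law

Let $d$ be the degree of $\zeta$ if $\zeta$ is an algebraic integer, and let $d=\infty$ otherwise. For $l<j$,

$$
\tau(F_jF_l)=\tau\big(\sin(x_j+\varphi)\,W_jF_lW_j^\dagger\big).
$$

The coefficients of $W_jF_lW_j^\dagger$ are supported in $\mathbb Z+\mathbb Z\zeta+\dots+\mathbb Z\zeta^{j-1}$. Those of the sine are supported at $\pm\zeta^j$. The two supports meet only if $\zeta$ is a root of a monic integer polynomial of degree $j$. So the correlation vanishes for $j<d$. Since $\tau(F_j^2)=1/2$,

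$$
E(n)=\tfrac14K^2n\qquad(n\le d).
\tag{4}
$$

The relation $\zeta^2-2\zeta\cos T+1=0$ shows that $\zeta$ is an algebraic integer exactly when $2\cos T$ is one. This proves the exact law in result (1).

For irrational algebraic $\sigma$, the number $\zeta=(-1)^{2\sigma}$ is transcendental by the Gelfond–Schneider theorem. For $\sigma=1/\pi$, the number $\zeta=e^{2i}$ is transcendental by Lindemann's theorem [10]. The law therefore covers both irrational ratios used in Ref. [2], the golden mean and $1/\pi$.

### B. Finite temperature

Time and temperature can also grow together. Put $L=\lfloor\ln\mathcal E\rfloor$. For almost every $\sigma$, the difference $\Delta E_{\mathcal E}(n)-K^2n/4$ tends to zero uniformly in $n\le L^{1/3}$.

To see this, expand Eq. (3) using Eq. (1). We obtain a sum over pairs of paths $m,m'\in\mathbb Z^n$, and $\sum_m e^{|m|_1}\prod_j|J_{m_j}(\kappa)|\le e^{Cn}$. Pairs with $|m|_1+|m'|_1>L$ thus contribute $O(e^{Cn-L/2})$.

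For the other pairs, $z-z'$ is the value at $\zeta$ of one of at most $(2L+1)^{L^{1/3}}$ nonzero integer polynomials of degree below $L^{1/3}$. By Cartan's lemma, a monic polynomial of degree $j$ has modulus at least $\epsilon^j$ outside discs of total radius $2e\epsilon$. Take $\epsilon=e^{-\sqrt L}$. The Borel–Cantelli lemma gives $|z-z'|\ge e^{-L^{5/6}}$ for almost every $\sigma$ and all large $L$. These pairs then contribute $O(e^{Cn-\sqrt{\mathcal E}})$.

### C. The remaining irrational ratios

Now let $\zeta$ be an algebraic integer but not a root of unity. The support argument no longer applies at large times. We construct instead a quantity that increases along the evolution. The idea comes from positive commutators [11] and from escape functions for hyperbolic maps [12]. Here the kick need not be small.

By Kronecker's theorem, $\zeta$ has an algebraic conjugate $\lambda$ with $\Lambda=|\lambda|>1$. Since $\zeta^{-1}=\bar\zeta$ is a conjugate of $\zeta$, so is $\lambda^{-1}$. Let $z\mapsto z^\pm$ be the embeddings of $\Gamma$ in $\mathbb C$ that send $\zeta$ to $\lambda^{\pm1}$. Free evolution stretches $|z^+|$ and contracts $|z^-|$ by the factor $\Lambda$.

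The kick acts by

$$
V_0^\dagger u(z)V_0=\sum_mJ_m(b)e^{im\varphi}u(z+m),\qquad b=2\kappa\sin(\tfrac12\hbar\,\mathrm{Im}z).
$$

It preserves each coset $z+\mathbb Z$. On that coset it maps the sequence $f_m=e^{-im\varphi}X(z+m)$ to

$$
h=e^{bD}f,\qquad (Df)_m=\tfrac12(f_{m-1}-f_{m+1}),\qquad |b|\le B:=2|\kappa| .
$$

Put $\alpha_m=|z^++m|$ and $\beta_m=|z^-+m|$. For two large parameters $y$ and $L$, define

$$
v(r)=\min\Big\{e^{yr},\frac{(1+L)e^{yL}}{1+r}\Big\},\qquad w(r)=\int_0^rv^2,
$$

$$
\Theta=w(\alpha/\Lambda)-\frac{e^{2y\beta/\Lambda}}{1+\alpha},\qquad 
P=w(\alpha)-w(\alpha/\Lambda),\qquad 
Q=\frac{e^{2y\beta}-e^{2y\beta/\Lambda}}{1+\alpha}.
$$

The function $w$ is bounded, and $P,Q\ge0$. We write $\langle P\rangle_f=\sum P_m|f_m|^2$, and similarly for other weights. Appendix A shows that $y$ and $L$ can be chosen, depending only on $\Lambda$ and $B$, so that on every coset

$$
|\langle\Theta\rangle_h-\langle\Theta\rangle_f|\le\langle P\rangle_h+\langle Q\rangle_f .
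\tag{5}
$$

Fix $n$, and define $\xi_0=0$ and $\xi_{j+1}=U^{-1}\xi_jU+\zeta^{n-1-j}F$. By Eq. (2), $E(n)=K^2\|\xi_n\|_2^2/2$. The coefficients of each $\xi_j$ have all exponential moments in $z^\pm$, since they arise from finitely many Bessel convolutions.

Consider the weight

$$
G(z)=w(|z^+|)-\frac{e^{2y|z^-|/\Lambda}}{1+|z^+|},
$$

which is bounded above. On a given coset, let $f$ represent $U_0^{-1}\xi_jU_0$ and let $h$ represent $\xi_{j+1}$. The coset contributes $\langle\Theta+P\rangle_h$ to $\langle G\rangle_{\xi_{j+1}}$. Its preimage under multiplication by $\zeta$ contributes at most $\langle\Theta-Q\rangle_f$ to $\langle G\rangle_{\xi_j}$. By Eq. (5), the difference is nonnegative on every coset other than $\mathbb Z$.

On the coset $\mathbb Z$ we have $b=0$ and $\alpha_m=\beta_m=|m|$. There $h-f$ is the source term, which is supported at $m=\pm1$ and has squared norm $1/2$. At these two sites $P$ and $Q$ are positive, and $\Theta$ has a common value $\Theta_1$. Moreover, on this coset
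$$\|h\|^2-\|f\|^2=\|\xi_{j+1}\|_2^2-\|\xi_j\|_2^2 .$$

Let $\Sigma$ be the sum of $|f_m|^2+|h_m|^2$ over these two sites and over $j<n$. Adding all the increments of $\langle G\rangle$ gives

$$
c\,\Sigma\le\langle G-\Theta_1\rangle_{\xi_n},\qquad\text{and hence}\qquad \Sigma\le C\|\xi_n\|_2^2 .
$$

The size of the source gives $\Sigma\ge n/4$. The Cauchy–Schwarz inequality gives
$$\|\xi_n\|_2^2=\sum_j(\|h\|^2-\|f\|^2)\le(n\Sigma)^{1/2}.$$
Together these yield $n/(4C)\le\|\xi_n\|_2^2\le Cn$, which completes the proof of result (1).

## IV. Unbounded growth at rational ratios

Let $\sigma$ and $\hbar$ be as in result (2), and put $\theta=\hbar\sin T$ and $W=W_s$. Then $W_{ns}=W^n$, and $U^s$ equals $W$ up to a phase.

The operators of Sec. II act on $\ell^2(\Gamma)$ by left multiplication. They generate a von Neumann algebra $\mathcal M$ on which $\tau$ is a faithful normal trace. The distribution of $W$ under $\tau$ is the density of states.

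### A. Absence of flat bands

We first show that the density of states has no atoms. Suppose instead that the kernel projection of $W-\mu$ in $\mathcal M$ has trace $m>0$, where $|\mu|=1$.

*Complex phases.* We use subharmonicity in a complexified phase, in the spirit of Herman and Brown [13]. Choose a real-linear map $\ell:\mathbb C\to\mathbb R$ with $\ell_j=\ell(\zeta^j)\ne0$ for all $j$. Let $V_j(t)$ be $V_j$ with $\varphi$ replaced by $\varphi+t\ell_j$, and set
$$X(t)=V_{s-1}(t)\cdots V_0(t)-\mu .$$
This function is entire and is bounded on horizontal strips. For real $t$ its kernel has trace $m$, because $u(z)\mapsto e^{it\ell(z)}u(z)$ is a trace-preserving automorphism.

The function $g_\epsilon=\tau\ln(\epsilon^2+X^\dagger X)$ is subharmonic, since

$$
\partial\bar\partial g_\epsilon=\epsilon^2\,\tau\big[(\epsilon^2+X^\dagger X)^{-1}X'^\dagger(\epsilon^2+XX^\dagger)^{-1}X'\big]\ge0 .
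$$

For $\epsilon<1$ it is at most $2m\ln\epsilon+C$ on the real axis. The maximum principle in the strip $0\le\mathrm{Im}\,t\le Y$ gives
$$g_\epsilon(iy)\le2m(1-y/Y)\ln\epsilon+C_Y .$$
As $\epsilon\to0$, the ratio $g_\epsilon/(2\ln\epsilon)$ tends to the trace of the kernel. Letting $Y\to\infty$, we find that $\ker X(iy)$ has trace at least $m$ for every $y>0$.

*Expanding and contracting subspaces.* The operator $V_j(iy)$ is a function of $u(\zeta^j)$, with modulus
$$\exp[-\kappa\sinh(y\ell_j)\sin(x_j+\varphi)] .$$
Let $\Pi_j^+$ and $\Pi_j^-$ project on the expanding and contracting parts of the set $|\sin(x_j+\varphi)|>\eta$. Each corresponds to an arc shorter than $\pi$. The remaining projection $\Pi_j^0$ has trace $O(\eta)$. Indices are taken modulo $s$.

We claim that the ranges of $\Pi_{j-1}^+$ and $\Pi_j^-$ intersect trivially. (A related uniqueness property is used in sampling theory [14].) The pair $u(\zeta^{j-1}),u(\zeta^j)$ can be represented on $\ell^2(\mathbb Z)$ as multiplication by $e^{i(x-n\theta)}$ and the shift. The trace is then the average over $x$ of a diagonal matrix element.

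A vector in both ranges has the form $f_n=\int_J\hat f(k)e^{ink}dk$ with $|J|<\pi$. It also vanishes unless $x-n\theta$ lies in an arc shorter than $\pi$. Its zeros therefore have density at least $1/2$. This follows from equidistribution when $\theta/2\pi$ is irrational, and from pairing antipodal points when the denominator is even.

Up to a phase factor, $f_n$ extends to an entire function bounded by $Ce^{|J||\mathrm{Im}\,n|/2}$. If this function were nonzero, Jensen's formula would limit the density of its zeros to $|J|/2\pi<1/2$. Hence $f=0$, which proves the claim.

*Contradiction.* Let $\Pi_j'$ be the spectral projection of $2-\Pi_{j-1}^+-\Pi_j^-$ on $[0,\eta']$. By the claim, its trace tends to zero with $\eta'$. Fix $\eta$ and then $\eta'$, independently of $y$, so that $\sum_j\tau(\Pi_j^0+\Pi_j')<m$.

For $\psi_0\in\ker X(iy)$ put $\psi_{j+1}=V_j(iy)\psi_j$, so that $\psi_s=\mu\psi_0$. Imposing a condition $\Pi\psi_j=0$ lowers the trace of the admissible subspace by at most $\tau(\Pi)$. We can therefore find a solution with $\Pi_j^0\psi_j=\Pi_j'\psi_j=0$ for all $j$, normalized by $\max_j\|\psi_j\|=1$.

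The component $\Pi_j^+\psi_j$ is strongly expanded by the next kick, yet $\|\psi_{j+1}\|\le1$. So $(1-\Pi_j^-)\psi_j\to0$ as $y\to\infty$. The component $(1-\Pi_{j-1}^+)\psi_j$ has just been strongly contracted, so it also tends to zero. But $\Pi_j'\psi_j=0$ implies

$$
\eta'\|\psi_j\|^2\le\|(1-\Pi_{j-1}^+)\psi_j\|^2+\|(1-\Pi_j^-)\psi_j\|^2 .
$$

This contradicts the normalization. The density of states thus has no atoms.

### B. A topological obstruction to saturation

Suppose that the time averages of $E(n)$ have a bounded subsequence. Let $\mathcal UX=W^{-1}XW$, so that $S_{ns}=\sum_{j<n}\mathcal U^jS_s$.

The $\mathcal U$-invariant component of $S_s$ must vanish, since it would give quadratic growth. The averages $N^{-1}\sum_{n\le N}S_{ns}$ have a weak limit point $\xi\in\ell^2(\Gamma)$. By the mean ergodic theorem $(1-\mathcal U)\xi=S_s$, that is, $\delta W=[W,\xi]$.

It follows that $\delta f(W)=[f(W),\xi]$ for trigonometric polynomials $f$. By bounded pointwise approximation, the identity extends coefficient by coefficient to the spectral projection $\Pi$ of $W$ on any arc. Thus

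$$
\|\Pi\|_*^2:=\|\Pi\|_2^2+\|\delta\Pi\|_2^2\le\tau(\Pi)+2\|\Pi\xi\|_2^2+2\|\xi\Pi\|_2^2 .
$$

As a function of the arc, the right side is a finite measure. By Sec. IV A it has no atoms. We can therefore split the circle into finitely many arcs with all $\|\Pi_k\|_*$ as small as we wish.

Appendix B shows that an index forbids such a splitting, which proves result (2). The mechanism is the one by which a nonzero Hall conductance prevents complete localization in a Landau level [15].

### C. Crystal ratios

For $s=3,4,6$ the group $\Gamma$ is a lattice in the plane. For a Schwartz function $\psi$ we then have $\sum_{z\in\Gamma}|\langle\psi|u(z)|\psi\rangle|^2<\infty$. Hence
$$|\langle\psi|f(W)|\psi\rangle|\le C_\psi\|f(W)\|_2$$
for continuous $f$.

By Sec. IV A, the spectral measure of $\psi$ has no atoms. Schwartz functions are dense, so $U$ has no eigenvalues. By Wiener's theorem, the time-averaged occupation of each oscillator level tends to zero for every initial state. This proves result (3).

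## V. Comparison with earlier results

Reference [2] obtained $K^2n/4$ as a classical estimate for $K\gg1$, assuming approximate ergodicity. Equation (4) shows that this expression is an exact quantum law at high temperature. It needs neither strong kicks nor small $\hbar$.

At the golden mean, Ref. [2] found localization of the ground state for the even potential and linear diffusion for the odd one. At high temperature this distinction is absent. So is the threshold in $K$ seen in Ref. [9] for wave packets near the origin. If the localization proposed in Ref. [8] occurs, its saturation level cannot be uniform in the initial energy.

For rational ratios and an even potential, the squeezed state approximation always gives quadratic growth [2]. Our formulas restrict such growth at high temperature. Since $W_{n+l}=(U_0^{-n}W_lU_0^n)W_n$, Eq. (2) shows that $\sqrt{E(n)}$ is subadditive. With Eq. (4) this gives

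$$
\lim_{n\to\infty}\frac{E(n)}{n^2}\le\frac{K^2}{4d},
$$

where $d$ is Euler's totient of $s$. On the other side, result (2) excludes saturation at any $K\neq0$, also in the quasicrystal cases. Its hypothesis holds for every $s\ge3$ at the value $\hbar=1$ used in Ref. [2].

In the crystal cases, translation symmetry [3,4] does not by itself exclude infinitely degenerate eigenvalues. Category arguments [16] give continuous spectrum only for generic parameters. Result (3) holds for all $K\neq0$ under an explicit condition on $\hbar$. Some such condition is necessary: for $\sigma=1/4$, $\hbar=2\pi$ and $\varphi=\pi/2$ one has $W=1$, the known antiresonance [5].

## VI. Conclusions and discussion

At high temperature, the quantum KHO absorbs energy linearly for every irrational frequency ratio, however weak the kicks. For all but countably many ratios the rate is exactly $K^2/4$. At rational ratios satisfying the hypothesis of result (2), an index prevents saturation.

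Results (1) and (2) concern the high-temperature limit. They do not determine the infinite-time behavior of the ground state at irrational or quasicrystal ratios. That problem remains open here, as does the growth exponent at rational ratios away from resonance.

## Appendix A: Proof of the single-kick inequality

We prove Eq. (5) for sequences $f$ with all exponential moments. Constants $c,C$ depend only on $\Lambda$ and $B$. We first take $y$ large, and then take $L$ large depending on $y$. Put

$$
\eta=1-1/\Lambda,\qquad R=e^{y/\Lambda},\qquad \epsilon=|b|R,\qquad \mathcal G=\langle P\rangle_h+\langle Q\rangle_f .
$$

Let $\mathcal R$ denote the left side of Eq. (5), and let $f(t)=e^{tD}f$ for $t$ between $0$ and $b$.

If neighboring values of a positive weight $\chi$ have ratios at most $R'$, then $\|\chi D\chi^{-1}\|\le R'$. Hence

$$
\|\chi(f(t)-f(t'))\|\le(e^{|b|R'}-1)\,\|\chi f(t')\| .
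\tag{A1}
$$

This applies with $R'=2R$ to each of

$$
\mu=v(\alpha/\Lambda),\qquad \nu=e^{y\beta/\Lambda}(1+\alpha)^{-1/2},\qquad \omega=(\mu^2+\nu^2)^{1/2}.
$$

The same ratio bounds give $|\Theta_{m+1}-\Theta_m|\le2R\,\omega_m\omega_{m+1}$. The derivative of $\langle\Theta\rangle_{f(t)}$ is $\sum(\Theta_{m+1}-\Theta_m)\,\mathrm{Re}[\bar f_{m+1}(t)f_m(t)]$. Therefore

$$
\mathcal R\le2\epsilon\max_t\sum_m\omega_m\omega_{m+1}|f_m(t)f_{m+1}(t)| .
\tag{A2}
$$

For $\eta/8\le r\le2y(1+BR)$ we have the pointwise bounds

$$
\alpha\ge r\ \Rightarrow\ \mu^2+\frac{e^{2yr/\Lambda}}{1+\alpha}\le e^{-\eta yr}P,\qquad\quad
\beta\ge r\ \Rightarrow\ \nu^2\le e^{-\eta yr}Q .
\tag{A3}
$$

The second follows from $Q\ge e^{2y\beta}/[2(1+\alpha)]$. For $\alpha\le L$ the first follows from $P\ge e^{2y\alpha}/(4y)$. For $\alpha>L$ we use that $(1+r)v(r)$ is nondecreasing. This gives $P\ge c\alpha\mu^2$ and $(1+\alpha)\mu\ge e^{yL/\Lambda}$, which suffice once $L$ is large.

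*Weak scattering: $\epsilon\le e^{-\eta y/2}$.* Put $\gamma=\eta/8$. At most one site has both $\alpha<\gamma$ and $\beta<\gamma$. Call it the central site, and label it $m=0$ if it exists. At every other site Eq. (A3) gives
$$\omega^2\le3e^{-\eta\gamma y}\max(P,Q).$$

Let $X=\|\omega f\|$, and let $X_\perp$ be the same norm with the central site omitted. On the sites where $P>Q$, replace $f$ by $h$ using Eq. (A1). This yields

$$
X_\perp\le Ce^{-\eta\gamma y/2}\sqrt{\mathcal G}+C\epsilon X .
\tag{A4}
$$

Suppose the central site exists. At $m=1$ both $P$ and $Q$ are at least $e^{2y(1-\gamma)}/(Cy)$. Also $\omega_1\ge R^{1-\gamma}$ and $\omega_0\le2R^\gamma$. Applying Eq. (A1) to the noncentral part of $f$ gives
$$|h_1-f_1-J_1(b)f_0|\le C\epsilon X_\perp/\omega_1 .$$
Since $|J_1(b)|\ge|b|/4$, we obtain

$$
\epsilon\,\omega_0|f_0|\le C\sqrt y\,e^{-(\eta-2\gamma)y}\sqrt{\mathcal G}+CR^{2\gamma}\epsilon X_\perp .
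$$

Both coefficients tend to zero as $y\to\infty$. Thus, with or without a central site, $\epsilon X=o(1)(\sqrt{\mathcal G}+X_\perp)$. Combined with Eq. (A4), this gives $X_\perp+\epsilon X=o(1)\sqrt{\mathcal G}$.

Every product in Eq. (A2) involves a noncentral site. Hence
$$\mathcal R\le C\epsilon X(X_\perp+\epsilon X)=o(1)\,\mathcal G .$$

*Strong scattering: $\epsilon>e^{-\eta y/2}$.* Put

$$
r_0=1+\epsilon,\qquad r_1=2yr_0,\qquad Z=\|(1+\alpha)^{-1/2}f\|,\qquad S^2=\mathcal G+Z^2 .
$$

By Eq. (A1), $\|(1+\alpha)^{-1/2}h\|\le CZ$. Equations (A1)–(A3), with $r=r_0$, give

$$
\mathcal R\le e^{6\epsilon}(\|\mu h\|^2+\|\nu f\|^2)\le\tfrac12\mathcal G+e^{3yr_0}Z^2 .
$$

It is therefore enough to prove

$$
Z\le Ce^{-r_1}S,
\tag{A5}
$$

since this implies $Z^2\le Ce^{-4yr_0}\mathcal G$.

By Eq. (A3), sites with $\beta\ge r_1$ contribute at most $e^{-2r_1}\mathcal G$ to $Z^2$. For sites with $\alpha\ge r_1$, use the weight $\chi=e^{\min(\alpha,r_1)}(1+\alpha)^{-1/2}$. Its neighboring ratios are at most $2e$, and $\chi^2\le P+e^2/(1+\alpha)$ by Eq. (A3). These sites thus contribute at most
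$$e^{-2r_1}\|\chi f\|^2\le Ce^{-2r_1}\|\chi h\|^2\le Ce^{-2r_1}S^2 .$$
This proves Eq. (A5) unless some site has both $\alpha<r_1$ and $\beta<r_1$.

In that case, label the site $m=0$. Both $\alpha_m$ and $\beta_m$ are then within $r_1$ of $|m|$. The lower bound on $Q$ gives
$$\|e^{(y-1)|m|}f\|\le e^{2yr_1}S .$$
The lower bound on $P$ gives the same estimate for the part of $\|e^{(y-2)|m|}h\|$ with $|m|\le L/2$. By Eq. (A1), the remaining part is at most $\exp(Be^y-L/2)\,\|e^{(y-1)|m|}f\|$, and the prefactor is below one for large $L$.

The generating functions

$$
\hat f(x)=\sum f_mx^m,\qquad \hat h(x)=e^{b(x-1/x)/2}\hat f(x)
$$

are therefore both bounded by $Ce^{2yr_1}S$ on the annulus $|\ln|x||\le y-3$.

Consider the third of the outer circle on which $b\,\mathrm{Re}\,x\ge|bx|/2$. There the bound on $\hat h$ improves the bound on $\hat f$ by a factor $\exp(-c|b|e^y)$. Seen from any point of the unit circle, this arc has harmonic measure tending to $1/6$ as $y\to\infty$. Subharmonicity of $\ln|\hat f|$ gives

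$$
Z\le\|f\|\le C\exp(2yr_1-c|b|e^y)\,S .
$$

Finally, $|b|e^y=\epsilon e^{\eta y}\ge\tfrac12r_0e^{\eta y/2}$, whereas $2yr_1=4y^2r_0$. So Eq. (A5) holds for large $y$, and Eq. (5) is proved.

## Appendix B: The index argument

We show that there is $\eta_0>0$ with the following property. No partition of the circle into arcs has spectral projections $\Pi_1,\dots,\Pi_N$ of $W$ with $\|\Pi_k\|_*\le\eta_0$ for all $k$.

*A projection of index one.* We use a quantized Bott projection, cf. Ref. [17]. Let $a=A/\sqrt{2\hbar}$ and $\hat n=a^\dagger a$. Choose a smooth nonincreasing function $\chi$ on $[0,\infty)$ that equals $\sqrt{1-x}$ near $0$ and vanishes for $x\ge1$. Put $f=\chi^2$ and $g=\chi\sqrt{(1-\chi^2)/x}$, both of which are smooth. For a large integer $M$,

$$
e=\begin{pmatrix}f(\hat n/M)&M^{-1/2}g(\hat n/M)\,a^\dagger\\ M^{-1/2}a\,g(\hat n/M)&1-f((\hat n+1)/M)\end{pmatrix}
$$

is a projection on $L^2(\mathbb R)\otimes\mathbb C^2$.

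Let $e_\infty=\mathrm{diag}(0,1)$. The difference $e-e_\infty$ has finite rank. Its partial trace over $\mathbb C^2$ is
$$\varrho=f(\hat n/M)-f((\hat n+1)/M)\ge0,\qquad \mathrm{Tr}\,\varrho=1 .$$

Single and double commutators of $e$ with $q$ and $p$ have norms $O(M^{-1/2})$ and $O(M^{-1})$, respectively. They are supported in $\hat n\le M+3$. Consequently $\|[u(z),e]\|_{\rm HS}\le C|z|$, where HS denotes the Hilbert–Schmidt norm.

For a finite sum $X=\sum X(z)u(z)$, Taylor's formula gives

$$
[X,e]=X_1[q,e]+X_2[p,e]+O_{\rm HS}(M^{-1/2}),\qquad \|X_i\|_2\le\|\delta X\|_2/\hbar .
$$

The operators $\varrho$, $[q,e][q,e]^\dagger$ and $[p,e][p,e]^\dagger$ are bounded by a constant times the thermal state of mean occupation $M$. That state converges to $\tau$. Hence, as $M\to\infty$,

$$
\|[X,e]\|\to0,\qquad \|[X,e]\|_{\rm HS}+\|X\varrho^{1/2}\|_{\rm HS}\le C\|X\|_*+o(1).
\tag{B1}
$$

*Passage to the spectral projections.* For a character $\omega$ of $\Gamma$, put $X^\omega=\sum\omega(z)X(z)u(z)$. Equation (B1) holds for $X^\omega$ uniformly in $\omega$. Let $\Pi_k^\omega$ be the spectral projections, on the given arcs, of the unitary operator $W^\omega$ on $L^2(\mathbb R)$.

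Approximate the indicator of an arc boundedly and pointwise by trigonometric polynomials. For Hilbert–Schmidt $Y$ this gives $\Pi_k^\omega Y=\sum\omega(z)\Pi_k(z)u(z)Y$ in mean square over $\omega$, and likewise for $Y\Pi_k^\omega$. If $X_k$ is a finite truncation of the expansion of $\Pi_k$, orthogonality of characters yields

$$
\int\Big(\|[\Pi_k^\omega-X_k^\omega,e]\|_{\rm HS}^2+\|(\Pi_k^\omega-X_k^\omega)\varrho^{1/2}\|_{\rm HS}^2\Big)d\omega\le C\|\Pi_k-X_k\|_*^2 ,
$$

uniformly in $M$.

Suppose that all $\|\Pi_k\|_*\le\eta_0$, with $\eta_0$ small. Choose accurate truncations, then a large $M$, and then an $\omega$ at which the sum of the integrands does not exceed its mean. Dropping the superscript $\omega$, we obtain for every $k$

$$
\|[\Pi_k,e]\|<\frac1{2N},\qquad \|[\Pi_k,e]\|_{\rm HS}^2+\mathrm{Tr}\,\Pi_k\varrho<1 .
\tag{B2}
$$

*Counting.* Put $\bar e=\sum_k\Pi_ke\Pi_k$, and let $e'$ be its spectral projection on $(1/2,1]$. By Eq. (B2), $\|\bar e-e\|<1/2$, and so $\|e'-e\|<1$. All these operators differ from $e_\infty$ by finite rank. Hence
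$$\mathrm{Tr}(e'-e_\infty)=\mathrm{Tr}(e-e_\infty)=1 .$$

Both $e'$ and $e_\infty$ commute with $\Pi_k$, so each $I_k=\mathrm{Tr}\,\Pi_k(e'-e_\infty)$ is an integer. Since $|e'-\bar e|\le2(\bar e-\bar e^2)$,

$$
|I_k|\le\mathrm{Tr}\,\Pi_k\varrho+2\,\mathrm{Tr}\,\Pi_k(\bar e-\bar e^2)=\mathrm{Tr}\,\Pi_k\varrho+\|[\Pi_k,e]\|_{\rm HS}^2<1 .
$$

Every $I_k$ therefore vanishes, although their sum is $1$. This contradiction completes the proof.

## References

[1] D. R. Grempel, R. E. Prange and S. Fishman, Phys. Rev. A **29**, 1639 (1984). For recent rigorous work see Y. Shi and L. Wen, arXiv:2611.18320.

[2] B. Hu, B. Li, J. Liu and J.-L. Zhou, *Squeezed state dynamics of kicked quantum systems*, arXiv:chao-dyn/9803038.

[3] G. P. Berman, V. Yu. Rubaev and G. M. Zaslavsky, Nonlinearity **4**, 543 (1991).

[4] F. Borgonovi and L. Rebuzzini, Phys. Rev. E **52**, 2302 (1995).

[5] I. Dana, Phys. Rev. Lett. **73**, 1609 (1994); I. Dana and D. L. Dorofeev, Phys. Rev. E **72**, 046205 (2005).

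[6] T. P. Billam and S. A. Gardiner, Phys. Rev. A **80**, 023414 (2009); arXiv:0809.4373.

[7] D. Shepelyansky and C. Sire, Europhys. Lett. **20**, 95 (1992).

[8] M. Frasca, Phys. Lett. A **231**, 344 (1997).

[9] G. A. Kells, J. Twamley and D. M. Heffernan, arXiv:quant-ph/0307213.

[10] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975).

[11] T. Kato, Studia Math. **31**, 535 (1968).

[12] F. Faure and N. Roy, Nonlinearity **19**, 1233 (2006).

[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); L. G. Brown, in *Geometric Methods in Operator Algebras* (Longman, 1986), p. 1.

[14] B. Matei and Y. Meyer, Complex Var. Elliptic Equ. **55**, 947 (2010).

[15] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); F. Germinet, A. Klein and J. H. Schenker, Ann. Math. **166**, 215 (2007).

[16] I. Guarneri and F. Borgonovi, J. Phys. A **26**, 119 (1993); S. De Bièvre and G. Forni, arXiv:chao-dyn/9801003.

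[17] G. A. Elliott, T. Natsume and R. Nest, K-Theory **7**, 409 (1993).
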